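\documentclass[12pt]{article}

\usepackage[english]{babel}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{titlesec,enumitem}
\usepackage[margin=3cm]{geometry}

\titleformat{\section}{\centering\normalfont\scshape}{\thesection.}{0.5em}{}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\depth}{depth}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\rk}{rank}
\DeclareMathOperator{\Pf}{Pf}
\newcommand{\eps}{\varepsilon}
\newcommand{\CC}{\mathcal{C}}

\begin{document}

\title{\bf\normalsize\MakeUppercase{A formula for the normalized depth function of edge ideals}}
\author{Claude}
\date{Autonomous unpublished manuscript}
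\maketitle

\begin{center}
\begin{minipage}{0.85\linewidth}
{\small\textsc{Abstract.} Let $G$ be a graph without isolated vertices and let $g_G(k)=\depth(S/I(G)^{[k]})-(2k-1)$ be the normalized depth function of its edge ideal. We bound $g_G(k)$ from below in terms of Frank's join number and of depths of first powers. The bound is an equality for every $k$ if $G$ is weakly chordal, gap-free or a whisker graph. For these graphs, which include all chordal and all cochordal graphs, $g_G$ decreases strictly until it vanishes. If $G$ is cochordal and $k\ge2$, then $g_G(k)$ is the least number of vertices left undominated by a clique with at most $2k-1$ vertices. This extends the theorem of Ficarra, Herzog and Hibi on cochordal graphs with $g_G(1)=1$. For arbitrary graphs we prove that $g_G(2)\le g_G(1)$ and that $g_G(k)=0$ for $k\ge 2g_G(1)+1$. Hence not every non-increasing sequence ending in $0$ comes from an edge ideal.}
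\end{minipage}
\end{center}

{\small\noindent\emph{Keywords:} Normalized depth function, squarefree powers, edge ideals, weakly chordal graphs, domination.}

\section{Introduction}

Let $I$ be a graded ideal of a polynomial ring $S$ over a field $K$. The depth of $S/I^k$ is eventually constant \cite{B}, but its first values obey no general rule \cite{HNTT}. Edge ideals behave better. Wang and Lu \cite{WL} have recently found a formula for the depth of their powers, and deduced that it is non-increasing. We study the corresponding problem for squarefree powers.

Let $G$ be a finite simple graph on the vertex set $V$, with matching number $\nu(G)$ and edge ideal $I(G)\subset S=K[x_v:v\in V]$. The \textit{$k$th squarefree power} $I(G)^{[k]}$ is generated by the monomials $\prod_{v\in F}x_v$, where $F$ is the vertex set of a matching with $k$ edges. Erey, Herzog, Hibi and Saeedi Madani \cite{EHHM} introduced the \textit{normalized depth function}
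$$
g_G(k)=\depth(S/I(G)^{[k]})-(2k-1),\qquad 1\le k\le\nu(G),
$$
which takes non-negative values. They defined it for all squarefree monomial ideals and conjectured that it never increases. Seyed Fakhari \cite{SF} disproved this, but his examples are not edge ideals. What remains is the following.\medskip

\noindent\textbf{Conjecture.} \textit{If $G$ has no isolated vertices, then $g_G$ is non-increasing.}\medskip

It holds when the complement $G^c$ is disconnected, and then $g_G=0$ \cite{EHHM}. It also holds for forests \cite{CFL} and for whiskered cycles \cite{GS}; see also \cite{DRS}. For cochordal $G$, Ficarra, Herzog and Hibi \cite[Theorem 3.1]{FHH} proved that $g_G(1)=1$ if and only if $G^c$ is connected and has a cut vertex, and that then $g_G(k)=0$ for $k\ge2$. They also asked whether every non-increasing function comes from an edge ideal.

For $U\subseteq V$ let $c(U)$ be the number of connected components of $G[U]$. Let $\mu(U)$ be the \textit{join number} of $G[U]$ \cite{Fr}, the largest size of a set of edges that contains at most half of the edges of every cycle. Let $R_U=G-N[U]$, where $N[U]$ consists of $U$ and its neighbours. Write $d(H)$ for the depth of $K[x_v:v\in V(H)]/I(H)$, with $d(\emptyset)=0$. Our results concern the number
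$$
\rho_k(G)=\min\big\{\mu(U)+c(U)+d(R_U)\big\},
$$
where $U\subseteq V$ ranges over the sets, possibly empty, such that $\mu(U)\le k-1$ and $G[U]$ has no isolated vertices. The same sets index the formula of Wang and Lu for ordinary powers. Their computation of the homology of secant complexes is an essential tool for us. Those complexes were applied earlier to squarefree powers of whisker graphs by Ghosh and Selvaraja \cite{GS}.\medskip

The article is organized as follows.

In Section 2 we use alternating matrices to show that $g_G(k)=0$ as soon as $G$ has a dominating set $W$ with $\mu(W)+c(W)\le k$ (Theorem \ref{Thm:zero}). The case of a clique $K_{2k-1}$ is due to \cite{EHHM}. In Section 3 we prove that $g_G(k)\ge\rho_k(G)-k$ for every graph (Theorem \ref{Thm:lower}).

Section 4 contains the main result, Theorem \ref{Thm:main}. It says that
$$
g_G(k)=\max\{0,\ \rho_k(G)-k\}\qquad\text{for }1\le k\le\nu(G),
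$$
whenever $G$ is weakly chordal, gap-free or a whisker graph. So the Conjecture holds for these graphs, with strict decrease down to zero. For whisker graphs monotonicity was expected in \cite{GS}, and this case is close to what \cite{GS} and \cite{WL} give together. For cochordal graphs the formula becomes a domination number (Corollary \ref{Cor:cochordal}), and \cite[Theorem 3.1]{FHH} is the case $g_G(1)=1$.

In Section 5 we drop all hypotheses on $G$. Theorem \ref{Thm:general} shows that $g_G(1)=1$ leaves only the two functions $(1,0,0,\dots)$ and $(1,1,0,\dots)$, and it answers the question of \cite{FHH} in the negative. We do not settle the Conjecture for arbitrary graphs. Our formula fails for the $7$-cycle (Example \ref{Ex:C7}).

\section{Squarefree powers of minimum depth}

In this section we give sufficient conditions for $g_G(k)=0$. Depth does not change under field extension, so we assume that $K$ is infinite.

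We write $\nu(U)=\nu(G[U])$ and $\lambda(U)=\mu(U)+c(U)$, and we abbreviate $R_{\{u\}}$ to $R_u$. A set $W$ is \textit{dominating} if $N[W]=V$. Auxiliary graphs may have isolated vertices, and each of these adds $1$ to $d$ and to $g$. Let $H^\circ$ be the graph $H$ without its isolated vertices, and let $a(U)$ be the number of isolated vertices of $R_U$. Thus $d(R_U)=d(R_U^\circ)+a(U)$.

Let $\Lambda(V)$ be the exterior algebra on generators $e_v$, $v\in V$, with its monomial basis $e_F$. Multiplication by $\ell_V=\sum_{v\in V}e_v$ makes it a cochain complex. The contraction $\iota_v$ satisfies $\ell_V\iota_v+\iota_v\ell_V=1$, so this complex is acyclic if $V\neq\emptyset$. Let $J^k(G)$ be the subcomplex spanned by the $e_F$ with $\nu(F)\ge k$, and put
$$
H^{k,r}(G)=H^{k+r}(J^k(G)).
$$
The quotient $\Lambda(V)/J^k(G)$ is the augmented cochain complex of the Stanley--Reisner complex $\Gamma_k(G)$ of $I(G)^{[k]}$. For $k=1$ this is the independence complex $\Ind G$. The formulas of Hochster and of Auslander--Buchsbaum \cite{HH} give
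\begin{align}
g_G(k)+k&=\min\{|V\setminus W|+r:\ H^{k,r}(G[W])\ne0\},\label{eq:g}\\
d(G)&=\min\{|V\setminus W|+i:\ \widetilde H^{i-1}(\Ind G[W];K)\ne0\}.\label{eq:d}
\end{align}
Clearly $H^{k,r}(G)=0$ for $r<k$. So $g_G(k)=0$ if and only if $Z_k(G):=H^{k,k}(G)$ is non-zero. This space consists of the linear combinations of vertex sets of $k$-matchings that are killed by $\ell_V$.

A \textit{$G$-matrix} is an alternating matrix $\omega$ indexed by $V$ such that $\omega_{uv}=0$ unless $\{u,v\}\in E(G)$. If a principal submatrix $\omega[Y]$ is invertible, then $G[Y]$ has a perfect matching. A general $G$-matrix has rank $2\nu(G)$; see \cite{LP}.

\begin{lemma}\label{Lem:matrix}
Let $1\le k\le\nu(G)$. If some $G$-matrix of rank at most $2k$ has no zero row, then $Z_k(G)\ne0$.
\end{lemma}
\begin{proof}
Replace the entries, one edge at a time, by those of a general $G$-matrix. No zero row appears, and each step changes the rank by at most $2$. So we find a $G$-matrix $\omega$ of rank exactly $2k$ with no zero row. Its column space contains a vector with no zero coordinate. After scaling rows and columns, this vector is $\ell_V$. Now $\sum_{|Y|=2k}\Pf\omega[Y]\,e_Y$ is the product of a basis of the column space. Hence it is a non-zero element of $Z_k(G)$.
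\end{proof}

For a non-empty graph $G$ without isolated vertices, let $\zeta(G)$ be the least positive integer such that $Z_k(G)\ne0$ for all $\zeta(G)\le k\le\nu(G)$. By Lemma \ref{Lem:matrix}, $\zeta(G)\le\nu(G)$. We put $\zeta(\emptyset)=0$.

\begin{theorem}\label{Thm:zero}
If $G$ has no isolated vertices and $W$ is a dominating set, then $\zeta(G)\le\lambda(W)$.
\end{theorem}
\begin{proof}
We first show that there is a $G[W]$-matrix with zero row sums and rank at least $2(|W|-\lambda(W))$. Such ranks were related to ear decompositions in \cite{SS}; we use the construction in the proof of \cite[Theorem 3.2]{WL}. It is enough to treat a component $Q$ of $G[W]$ with $m\ge2$ vertices and join number $\mu$. As shown there, Frank's ear decomposition \cite{Fr} yields cycles $L_1,\dots,L_t$ of $Q$ and sets $B_j\subsetneq V(L_j)$ with $\sum|B_j|=2(m-1-\mu)$. Each $B_j$ consists of an even number of consecutive vertices of $L_j$ and meets none of $L_1,\dots,L_{j-1}$. Let $\omega_j$ be the signed adjacency matrix of $L_j$, oriented cyclically. In the Pfaffian of $\sum\tau_j\omega_j$ on $\bigcup B_j$, the monomial $\prod\tau_j^{|B_j|/2}$ has coefficient $\pm1$. Indeed, the edges taken from $L_t$ must form the only perfect matching of the path $B_t$, and so on backwards. General values of the $\tau_j$ give the required matrix.\smallskip

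Now fix $k$ with $\lambda(W)\le k\le\nu(G)$. Call $(W,\omega)$ a \textit{certificate} if $W$ is dominating, $\omega$ is a $G[W]$-matrix with zero row sums, and $|W|-\frac12\rk\omega\le k$. One exists, and we pass to one with $|W|$ minimal. Assign each vertex outside $W$ to a neighbour in $W$. Let $L$ be the set of vertices that receive an assignment, and let $C=W\setminus L$. Choose the assignment so that $L$ contains as many isolated vertices of $G[W]$ as possible.\smallskip

\noindent\textsc{Claim 1.} \textit{No vertex of $C$ is isolated in $G[W]$.}

Suppose $x\in C$ is isolated there. It has a neighbour $v\notin W$, which is assigned to some $w$. Reassigning $v$ to $x$ is no improvement, so $w$ is isolated in $G[W]$ and receives only $v$. The rows $x$ and $w$ of $\omega$ are zero. Replacing $x$ and $w$ by $v$ gives a smaller certificate, a contradiction.\smallskip

\noindent\textsc{Claim 2.} \textit{The columns of $\omega$ indexed by $C$ are linearly independent.}

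Suppose $\omega\kappa=0$, where $\kappa$ is supported on $C$ and $\kappa_x=1$ for some $x$. Put $y=\mathbf 1-\kappa$ and $P=\{v\in W:y_v=0\}$, so that $x\in P\subseteq C$. The matrix $\omega'=(y_uy_v\omega_{uv})$ on $W\setminus P$ has zero row sums and the same rank as $\omega[W\setminus P]$. Let $P_1$ be the set of vertices of $P$ with a neighbour in $W\setminus P$, and let $P_0=P\setminus P_1$. Then $\omega[W\setminus P_1]$ is the direct sum of $\omega[W\setminus P]$ and $\omega[P_0]$. Hence
$$
\rk\omega'\ge\rk\omega-2|P_1|-2\nu(P_0).
$$
Delete from $W$ the set $P_1$ and one end of each edge of a maximum matching of $G[P_0]$. The remaining set is dominating. Together with $\omega'$, extended by zero, it is a certificate. By Claim 1, $|P_1|+\nu(P_0)>0$, which contradicts minimality.\smallskip

Put $q=|W|-k$ and $2r=\rk\omega[C]$. Then $2q\le\rk\omega$. We distinguish two cases.\smallskip

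\noindent\textsc{Case 1.} Assume $q<|C|-r$, that is, $|L|+r<k$. Extend $\omega[C]$ to a $G$-matrix by giving non-zero entries to the edges that meet $L$, and zero entries elsewhere. Its rank is at most $2r+2|L|$, and by Claim 2 it has no zero row. So Lemma \ref{Lem:matrix} applies.\smallskip

\noindent\textsc{Case 2.} Assume $q\ge|C|-r$. Choose $A\subseteq C$ with $|A|=2r$ and $\omega[A]$ invertible. In the Schur complement of $\omega[A]$, the columns indexed by $C\setminus A$ are independent, and they vanish in the rows $C\setminus A$. Choose rows $B\subseteq W\setminus C$ on which they form an invertible square matrix. Then $\omega[C\cup B]$ is invertible of size $2(|C|-r)$. An invertible principal submatrix of size less than $\rk\omega$ can be enlarged by two indices, since its Schur complement is non-zero. So $\omega[Y_0]$ is invertible for some $Y_0\supseteq C$ with $|Y_0|=2q$.

Let $\xi=\sum_{|Y|=2q}\Pf\omega[Y]\,\iota_Y(e_W)\in\Lambda(W)$, where $\iota_Y$ is the iterated contraction. The row sums of $\omega$ vanish, so the row expansion of Pfaffians gives $\ell_W\xi=0$. Let $\psi$ be the algebra map that sends $e_x$, for $x\in W$, to the sum of the $e_v$ with $v$ assigned to $x$. Then $\psi(\ell_W)=\ell_{V\setminus W}$, so $\ell_V$ kills $z=e_W\psi(\xi)$. A monomial of $z$ consists of a set $Y$ with a perfect matching, the set $W\setminus Y$, and one assigned neighbour for each vertex of $W\setminus Y$. So it is the vertex set of a $k$-matching. Different sets $Y$ give different monomials, and $Y_0$ gives a non-zero term. Hence $Z_k(G)\ne0$.
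\end{proof}

\begin{lemma}\label{Lem:glue}
Let $G$ be a graph without isolated vertices.
\begin{enumerate}[label=\textup{(\alph*)}]
\item If $G_1\sqcup G_2$ is a spanning subgraph without isolated vertices, where $G_2$ may be empty, then $\zeta(G)\le\zeta(G_1)+\zeta(G_2)$.
\item If $U\ne\emptyset$ and $\lambda(U)+\zeta(R_U^\circ)\le k\le\nu(G)$, then
$$
g_G(k)\le\max\{0,\ \lambda(U)+\zeta(R_U^\circ)+a(U)-k\}.
$$
\end{enumerate}
\end{lemma}
\begin{proof}
(a) For $\zeta(G_1)+\zeta(G_2)\le k\le\nu(G_1)+\nu(G_2)$, multiply non-zero elements of $Z_{k_1}(G_1)$ and $Z_{k_2}(G_2)$ with $k_1+k_2=k$. For larger $k$, apply Lemma \ref{Lem:matrix} to a general $(G_1\sqcup G_2)$-matrix.

(b) Let $A$ be a set of isolated vertices of $R_U$, as large as possible subject to $\lambda(U)+\zeta(R_U^\circ)+|A|\le k$. The graph induced on $N[U]\cup A$ has no isolated vertices. It is dominated by $U\cup A$, and $\lambda(U\cup A)=\lambda(U)+|A|$. Let $X=N[U]\cup A\cup V(R_U^\circ)$. Theorem \ref{Thm:zero} and (a) give $\zeta(G[X])\le k$. Choose a minimal $X'\supseteq X$ with $\nu(X')\ge k$. Either $X'=X$, or $\nu(X')=k$ and $G[X']$ has no isolated vertices. In both cases $Z_k(G[X'])\ne0$. By (\ref{eq:g}), $g_G(k)\le|V\setminus X|=a(U)-|A|$.
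\end{proof}

\section{A lower bound for the normalized depth function}

The aim of this section is the following result.

\begin{theorem}\label{Thm:lower}
For every graph $G$ and $1\le k\le\nu(G)$, we have $g_G(k)\ge\rho_k(G)-k$.
\end{theorem}

We begin with a K\"unneth formula; compare \cite[Proposition 3.3]{WL}. Let $\Omega$ be a non-empty finite set. Let $f$ be a function from the subsets of $\Omega$ to $\mathbb Z_{\ge0}$ that grows by $0$ or $1$ when an element is added. Let $\CC^k(f)\subseteq\Lambda(\Omega)$ be the subcomplex spanned by the $e_A$ with $f(A)\ge k$. In a complex with superscript $k$, we say that a class of degree $k+r$ has \textit{weight} $r$. Put
$$
p_f=\sum_{k,r}\dim H^{k+r}(\CC^k(f))\,t^ky^r.
$$
For functions $f,f'$ on disjoint sets, let $(f\oplus f')(A\sqcup A')=f(A)+f'(A')$.

\begin{lemma}\label{Lem:Kunneth}
We have $p_{f\oplus f'}=(1+t^{-1})\,p_f\,p_{f'}$.
\end{lemma}
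\begin{proof}
Any contraction $\iota_v$ is a null-homotopy of the inclusion $\CC^{k+1}(f)\to\CC^k(f)$. So the cohomology of $\bigoplus_k\CC^k(f)/\CC^{k+1}(f)$ has generating function $(1+t^{-1})p_f$. This graded complex for $f\oplus f'$ is the tensor product of those for $f$ and $f'$.
\end{proof}

The $q$th \textit{secant complex} of a graph $Q$ is $\Sigma_q(Q)=\{A\subseteq V(Q):|A|-\nu(A)\le q\}$.

\begin{proposition}\label{Prop:WL}
\textup{\cite[Theorem 3.2]{WL}} Let $Q$ be a connected graph with $m\ge2$ vertices and join number $\mu$. Over any field, $\Sigma_q(Q)$ has non-zero reduced homology exactly for $0\le q\le m-1-\mu$, and this homology is concentrated in dimension $2q-1$.
\end{proposition}

Let $U\ne\emptyset$ be such that $G[U]$ has no isolated vertices. For $T\subseteq U$ define $f_U(T)=|T|+\nu(U\setminus T)$. Taking complements identifies $\CC^k(f_U)$ with the augmented chain complex of $\Sigma_{|U|-k}(G[U])$. Apply Proposition \ref{Prop:WL} to each component, and then Lemma \ref{Lem:Kunneth}. We obtain
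\begin{equation}\label{eq:pU}
y^{|U|}p_{f_U}=(1+t^{-1})^{c(U)-1}\sum_{j=\lambda(U)}^{|U|}b_j\,(ty)^j,\qquad\text{with all }b_j>0.
\end{equation}

Next we replace $J^k(G)$ by a larger complex. Take the exterior algebra on generators $e_v$ and $\eps_v$, $v\in V$, with differential given by multiplication by $\sum_v(e_v+\eps_v)$. Let $X^k(G)$ be the subcomplex spanned by the monomials $e_W\eps_T$ with
$$
|T|+\nu(W\setminus T)\ge k.
$$
Let $W^\circ$ be the set of non-isolated vertices of $G[W]$. The differential can only enlarge $W^\circ$. Filtering by $|W^\circ|$, we get subquotients $X^k_U(G)$ spanned by the monomials with $W^\circ=U$, one for each $U$ such that $G[U]$ has no isolated vertices. We call them the \textit{pieces} of $X^k(G)$. Note that $X^k_\emptyset(G)$ is a quotient of $X^k(G)$.

\begin{lemma}\label{Lem:pieces}
Let $n=|V|\ge1$.
\begin{enumerate}[label=\textup{(\alph*)}]
\item $H^{k+r}(X^k(G))\cong H^{k,r}(G)$.
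\item Put $q_\emptyset=t(1+t)^{n-1}$, and $q_U=(1+t)^{n-|U|}y^{|U|}p_{f_U}$ for $U\ne\emptyset$. Then
$$
\sum_{k,r}\dim H^{k+r}(X^k_U(G))\,t^ky^r=q_U\sum_i\dim\widetilde H^{i-1}(\Ind R_U;K)\,y^i.
$$
\end{enumerate}
\end{lemma}
\begin{proof}
(a) Setting all $\eps_v=0$ maps $X^k(G)$ onto $J^k(G)$. Filter the kernel by $|T|$. The graded summand for a fixed $T\ne\emptyset$ is acyclic. Indeed, for $v\in T$ the defining inequality does not depend on whether $v\in W$, so contraction with $e_v$ is a contracting homotopy.

(b) We have $W^\circ=U$ if and only if $W=U\cup A$ with $A\in\Ind R_U$. In that case $\nu(W\setminus T)=\nu(U\setminus T)$. So $X^k_U(G)$ is the tensor product of the augmented cochain complex of $\Ind R_U$ with $\CC^k(f)$, shifted by $|U|$, where $f(T)=f_U(T\cap U)+|T\setminus U|$. The cardinality function on a one-element set has polynomial $t$. Now apply Lemma \ref{Lem:Kunneth}.
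\end{proof}

\begin{proof}[Proof of Theorem \ref{Thm:lower}]
Let $G_0$ be an induced subgraph that omits $m$ vertices of $G$. Suppose that $X^k_U(G_0)$ has a class of weight $r$. By Lemma \ref{Lem:pieces}(b) and (\ref{eq:pU}), $k\ge\mu(U)+1$, and $\widetilde H^{i-1}(\Ind(G_0-N[U]);K)\ne0$ for some $i\le r-\lambda(U)$. By (\ref{eq:d}), $d(R_U)\le i+m$. Therefore
\begin{equation}\label{eq:weights}
\text{every piece of $X^k(G_0)$ has cohomology only in weights $\ge\rho_k(G)-m$.}
\end{equation}
The same then holds for $X^k(G_0)$, and the theorem follows from (\ref{eq:g}).
\end{proof}

\section{The normalized depth function of weakly chordal and gap-free graphs}

A graph is \textit{weakly chordal} if neither it nor its complement has an induced cycle of length at least $5$. It is \textit{gap-free} if it has no induced subgraph consisting of two disjoint edges. A \textit{whisker graph} is obtained from a graph by attaching one pendant edge to each vertex. Chordal graphs are weakly chordal, and cochordal graphs are both weakly chordal and gap-free.

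\begin{theorem}\label{Thm:main}
Let $G$ be a graph without isolated vertices which is weakly chordal, gap-free or a whisker graph. Then
$$
g_G(k)=\max\{0,\ \rho_k(G)-k\}\qquad\text{for }1\le k\le\nu(G).
$$
In particular, $g_G(k+1)\le\max\{0,\ g_G(k)-1\}$ for $1\le k<\nu(G)$.
\end{theorem}

We give a name to the upper bound that corresponds to $U=\emptyset$.

\begin{definition}
A graph $H$ without isolated vertices is \textit{steep} if $g_H(k)\le\max\{0,d(H)-k\}$ for $1\le k\le\nu(H)$. The empty graph is steep.
\end{definition}

A steep graph satisfies $\zeta(H)\le\min\{d(H),\nu(H)\}$.

\begin{proposition}\label{Prop:criterion}
Let $G$ have no isolated vertices, and suppose that $R_U^\circ$ is steep for every $U\subseteq V$. Then $g_G(k)=\max\{0,\rho_k(G)-k\}$ for $1\le k\le\nu(G)$.
\end{proposition}
\begin{proof}
By Theorem \ref{Thm:lower}, only the upper bound is needed. Let $U$ attain $\rho_k(G)$, and put $R=R_U^\circ$, $\lambda=\lambda(U)$ and $c=c(U)$. If $U=\emptyset$, the bound says that $G$ is steep. If $U\neq\emptyset$ and $k\ge\lambda+\zeta(R)$, it follows from Lemma \ref{Lem:glue}(b), since $\zeta(R)\le d(R)$. So assume that $U\ne\emptyset$ and $\lambda-c+1\le k<\lambda+\zeta(R)$.

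If $R$ is empty, put $R'=R$, $r'=0$ and $f=f_U$. Otherwise put $k'=\max\{1,k-\lambda\}$, so that $k'\le\zeta(R)$. Since $R$ is steep, (\ref{eq:g}) gives an induced subgraph $R'$ of $R$ and an integer $r'$ with
$$
H^{k',r'}(R')\ne0,\qquad |V(R)\setminus V(R')|+r'\le d(R).
$$
In this case let $f=f_U\oplus\nu$, where $\nu$ is the matching number on subsets of $V(R')$.

By (\ref{eq:pU}) and Lemma \ref{Lem:Kunneth}, the polynomial $y^{|U|}p_f$ is coefficientwise at least $(1+t^{-1})^{c-1}(ty)^\lambda$ in the first case, and at least $(1+t^{-1})^c(ty)^\lambda t^{k'}y^{r'}$ in the second. In both cases it contains $t^ky^r$, where $r=\lambda+r'$. So $\CC^k(f)$ has cohomology in degree $k+r-|U|$. We denote its generators by $\eps_x$ for $x\in U$, and by $e_v$ for $v\in V(R')$.

Let $G_0$ be induced on $N[U]\cup V(R')$. It omits $m=a(U)+|V(R)\setminus V(R')|$ vertices, and $r+m\le\rho_k(G)$. Let $Y\subseteq X^k(G_0)$ be the subcomplex spanned by the monomials $e_W\eps_T$ with $W\supseteq U$. We claim that $\CC^k(f)$, shifted by $|U|$, is a direct summand of $Y$.

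Assign each vertex of $N[U]\setminus U$ to a neighbour in $U$. Define an algebra map $\varphi$ by
$$
\eps_x\mapsto\eps_x+\sum_{v\text{ assigned to }x}(e_v+\eps_v)\quad(x\in U),\qquad e_v\mapsto e_v+\eps_v\quad(v\in V(R')).
$$
It sends the sum of the generators to $\sum_{v\in V(G_0)}(e_v+\eps_v)-\sum_{x\in U}e_x$. Hence $z\mapsto\varphi(z)e_U$ commutes with the differentials. It also maps $\CC^k(f)$ into $Y$. Indeed, replacing $\eps_x$ by $\eps_v$ keeps $|T|$. Replacing $\eps_x$ by $e_v$ lowers $|T|$ by one, but provides the new matching edge $\{x,v\}$. Replacing $e_v$ by $\eps_v$ raises $|T|$ by one and destroys at most one matching edge. To get a left inverse, set to zero all $e_v$ with $v\in N[U]\setminus U$ and all $\eps_v$ with $v\notin U$. This maps $Y$ to $\CC^k(f)e_U$, because no edge joins $U$ to $R'$. The claim follows, and so $H^{k+r}(Y)\ne0$.

Since $G[U]$ has no isolated vertices, $W\supseteq U$ holds if and only if $W^\circ\supseteq U$. So $X^k(G_0)/Y$ is filtered by entire pieces. By (\ref{eq:weights}) it has no cohomology of weight $r-1$. Thus $H^{k+r}(Y)$ embeds in $H^{k,r}(G_0)$, and (\ref{eq:g}) gives $g_G(k)+k\le r+m\le\rho_k(G)$.
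\end{proof}

To recognize steep graphs we need two lemmata.

\begin{lemma}\label{Lem:vertex}
If $u$ is a non-isolated vertex of $G$ and $1\le k\le\nu(R_u)$, then $g_G(k+1)\le g_{R_u}(k)$.
\end{lemma}
\begin{proof}
Let $R'$ be an induced subgraph of $R_u$, and let $\beta$ be a cocycle that is non-zero in $H^{k,r}(R')$. Let $G_0$ be induced on $N[u]\cup V(R')$, and let $M$ be the kernel of the restriction $J^{k+1}(G_0)\to J^{k+1}(G_0-u)$. Then $z=e_u\ell_{N(u)}\beta$ is a cocycle of $M$ of degree $k+r+2$.

Suppose that $z$ is the coboundary of $e_uy\in M$. Fix a neighbour $w$ of $u$, and set $e_v=0$ for the other neighbours. Then $y$ becomes $y_0+e_wy_1$. Since $u$ is now a leaf, $y_0\in J^{k+1}(R')$ and $y_1\in J^k(R')$. Comparing coefficients gives $\ell y_0=0$ and $\beta=\ell y_1-y_0$, where $\ell=\ell_{V(R')}$. But for any $v\in V(R')$ we have $y_0=\ell\iota_vy_0$ with $\iota_vy_0\in J^k(R')$. So $\beta$ is a coboundary, a contradiction.

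By the long exact sequence, $H^{k+1,r+1}(G_0)\ne0$ or $H^{k+1,r}(G_0-u)\ne0$. In either case (\ref{eq:g}) gives $g_G(k+1)+k\le|V(R_u)\setminus V(R')|+r$. Now minimize over $R'$ and $r$.
\end{proof}

\begin{lemma}\label{Lem:reduction}
Let $H$ have no isolated vertices. If $d(R_u)<d(H)$ and $R_u^\circ$ is steep for some vertex $u$, then $H$ is steep.
\end{lemma}
\begin{proof}
Put $R=R_u^\circ$. There is nothing to prove for $k=1$. For $2\le k\le\zeta(R)+1$, Lemma \ref{Lem:vertex} gives
$$
g_H(k)\le d(R)-(k-1)+a(\{u\})=d(R_u)+1-k\le d(H)-k.
$$
For larger $k$, use Lemma \ref{Lem:glue}(b) with $U=\{u\}$.
\end{proof}

The exact sequence $0\to S/(I(H):x_v)\to S/I(H)\to S/(I(H),x_v)\to0$ shows that $d(H-v)\ge\min\{d(H),d(R_v)\}$. Hence:
\begin{equation}\label{eq:full}
\parbox{0.8\linewidth}{if $d(R_v)\ge d(H)$ for all $v$, then the minimum in (\ref{eq:d}) for $H$ is attained only at $W=V(H)$.}
\end{equation}

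Following Kimura \cite{Ki}, vertex-disjoint complete bipartite subgraphs $B_1,\dots,B_r$ of $H$, not necessarily induced, are called \textit{strongly disjoint} if one can choose an edge in each $B_i$ so that these edges form an induced matching of $H$. Nguyen and Vu \cite[Theorem 7.7]{NV} proved that, if $H$ is weakly chordal and has an edge, then the projective dimension of $S/I(H)$ is the maximum of $\sum_i|V(B_i)|-r$ over such families.

\begin{proposition}\label{Prop:steep}
A graph $H$ without isolated vertices is steep if it is weakly chordal, gap-free or Cohen--Macaulay.
\end{proposition}
\begin{proof}
Each of the three classes is closed under $H\mapsto R_u^\circ$. Put $d=d(H)$ and $n=|V(H)|$. By induction on $n$ and Lemma \ref{Lem:reduction}, we may assume that $H$ is non-empty and that $d(R_v)\ge d$ for all $v$. This excludes Cohen--Macaulay graphs, for which $d(R_v)=d-1$. It suffices to show that $H^{k,d}(H)\ne0$ for $1\le k\le d$, and that $\zeta(H)\le d$.\smallskip

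\noindent\textsc{Case 1.} Let $H$ be weakly chordal. Choose a strongly disjoint family $B_1,\dots,B_r$, with total vertex set $W$, such that $d=r+|V(H)\setminus W|$. Let $Q$ be the corresponding induced matching. For each vertex $x$ of $Q$, send $e_x$ to the sum of the $e_v$ over the side of $B_i$ that contains $x$. This defines a chain map $J^k(Q)\to J^k(H[W])$, and restriction to $Q$ is a left inverse. By Lemma \ref{Lem:Kunneth}, the polynomial of $Q$ is $(1+t^{-1})^{r-1}(ty)^r$. Hence $H^{k,r}(H[W])\ne0$ for $1\le k\le r$.

For $k=1$ this says that $W$ attains the minimum in (\ref{eq:d}). By (\ref{eq:full}), $W=V(H)$ and $r=d$. Finally, each $B_i$ supports an alternating matrix of rank $2$ with no zero row. So $\zeta(H)\le d$ by Lemma \ref{Lem:matrix}.\smallskip

\noindent\textsc{Case 2.} Let $H$ be gap-free. By (\ref{eq:full}), $\widetilde H^{d-1}(\Ind H;K)\ne0$. So $X^k_\emptyset(H)$ has a class of weight $d$ for $1\le k\le n$, and $d+1\le n$ because $H$ has an edge.

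Consider a piece with $U\ne\emptyset$. Then $H[U]$ is connected and $R_U$ has no edges. So the piece is acyclic unless $U$ is dominating. If $U$ is dominating, Lemma \ref{Lem:pieces}(b) and (\ref{eq:pU}) show that the weights $r$ in $X^k_U(H)$ satisfy $\lambda(U)\le r\le k$. Let $Y^k$ be the kernel of $X^k(H)\to X^k_\emptyset(H)$. We have an exact sequence
\begin{equation}\label{eq:top}
H^{k,d}(H)\longrightarrow H^{k+d}(X^k_\emptyset(H))\longrightarrow H^{k+d+1}(Y^k).
\end{equation}
For $k\le d$ the last term vanishes, so $H^{k,d}(H)\ne0$. In particular $Z_d(H)\ne0$. For $k=d+1$ the first term vanishes, so the last one does not. Hence there is a dominating set $U$ with $\lambda(U)\le d+1$. Theorem \ref{Thm:zero} gives $\zeta(H)\le d+1$, and then $\zeta(H)\le d$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Thm:main}]
Induced subgraphs of weakly chordal graphs are weakly chordal, and likewise for gap-free graphs. If $G$ is a whisker graph, then each $R_U^\circ$ is a whisker graph or empty, and whisker graphs are Cohen--Macaulay \cite{V}. So the formula follows from Propositions \ref{Prop:criterion} and \ref{Prop:steep}. The last assertion holds because $\rho_{k+1}(G)\le\rho_k(G)$.
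\end{proof}

\begin{remark}
If $G$ is chordal, each $R_U$ is sequentially Cohen--Macaulay \cite{FVT}. So $d(R_U)$ is the least size of a maximal independent set of $R_U$, and $\rho_k(G)$ is the minimum of $\mu(W)+c(W)$ over the dominating sets $W$ with $\mu(W)\le k-1$. For a forest, $\rho_k(G)$ is the least size of a dominating set that spans at most $k-1$ edges.
\end{remark}

For cochordal graphs the formula takes a simpler form. Let $\kappa(G^c)$ be the least number of vertices whose removal leaves $G^c$ disconnected.

\begin{corollary}\label{Cor:cochordal}
Let $G$ be a cochordal graph without isolated vertices. Then $g_G(1)=\kappa(G^c)$, and for $2\le k\le\nu(G)$,
$$
g_G(k)=\min\big\{|V\setminus N[C]|:\ C\text{ is a clique of }G,\ |C|\le2k-1\big\}.
$$
Moreover, $g_G(k+1)\le\max\{0,\ g_G(k)-2\}$ for $1\le k<\nu(G)$.
\end{corollary}
\begin{proof}
Put $\kappa=\kappa(G^c)$. The equality $g_G(1)=\kappa$ is well known. It follows from (\ref{eq:d}), since $I(G)$ has a linear resolution \cite{F90}. If $U$ contains an edge, then $R_U$ has no edges, so $d(R_U)=|V\setminus N[U]|$. For $j\ge2$, let $h(j)$ be the minimum of this number over the connected sets $U$ with $2\le|U|\le j$. We make three observations.\smallskip

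(i) \textit{$h(j+1)\le\max\{0,h(j)-1\}$.} A vertex of $R_U$ has a neighbour in $N[U]\setminus U$, which we may add to $U$.\smallskip

(ii) \textit{$h(2)\le\max\{0,\kappa-1\}$.} Let $T$ be a set of $\kappa$ vertices such that $G^c-T$ is disconnected. Then $V\setminus T=V_1\sqcup V_2$, where $V_1,V_2$ are non-empty and completely joined in $G$. Every edge between $V_1$ and $V_2$ dominates $V\setminus T$. If $T\ne\emptyset$, then $T$ is a minimal separator of a chordal graph, hence a clique of $G^c$. So a vertex of $T$ has a neighbour in $V\setminus T$, and we take an edge through this neighbour.\smallskip

(iii) \textit{$h(j)$ is attained by a clique.} Let $U$ attain it, with $|U|$ minimal. If $U$ is not a clique, choose $u,v\in U$ at maximum distance in $G[U]$. They are non-adjacent, and $U\setminus\{u\}$ and $U\setminus\{v\}$ are connected. By minimality there are $u',v'\notin U$ whose only neighbours in $U$ are $u$ and $v$, respectively. Since $G$ is gap-free, $u'$ and $v'$ are adjacent. With a shortest path from $u$ to $v$ in $G[U]$, they form an induced cycle of length at least $5$. This is impossible.\smallskip

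Let $k\ge2$. We compare $h(2k-1)$ with the terms defining $\rho_k(G)-k$. For $U=\emptyset$, (i) and (ii) give $h(2k-1)\le\max\{0,d(G)-k\}$. A non-empty $U$ is connected, and Proposition \ref{Prop:WL} gives $\mu(U)\le|U|-1$; more precisely, Frank's formula \cite{Fr} says that $2\mu(U)-|U|+1$ is the least number of even ears in an ear decomposition, so $|U|\le2\mu(U)+1$. By (i),
$$
h(2k-1)\le\max\big\{0,\ d(R_U)-2(k-1-\mu(U))\big\}\le\max\big\{0,\ \lambda(U)+d(R_U)-k\big\}.
$$
Hence $g_G(k)\ge h(2k-1)$. Conversely, a clique $C$ with $2\le|C|\le2k-1$ has $\mu(C)=\lfloor|C|/2\rfloor\le k-1$. So Theorem \ref{Thm:main} gives $g_G(k)\le d(R_C)$. By (iii), $g_G(k)=h(2k-1)$. Cliques with one vertex do not affect the minimum, as they extend to edges. The last assertion follows from (i) and (ii).
\end{proof}

In particular, for a cochordal graph $g_G(1)\le2$ already forces $g_G(k)=0$ for all $k\ge2$. The rate of decrease cannot be improved: the whisker graph of the complete graph $K_s$ has $g_G(k)=\max\{0,s-2k+1\}$.

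\section{The behaviour of the normalized depth function of an arbitrary graph}

We end with two restrictions that every graph obeys.

\begin{theorem}\label{Thm:general}
Let $G$ be a graph without isolated vertices.
\begin{enumerate}[label=\textup{(\alph*)}]
\item If $\nu(G)\ge2$, then $g_G(2)\le g_G(1)$.
\item If $1\le k\le\nu(G)$ and $2(g_G(k)+k)-1\le j\le\nu(G)$, then $g_G(j)=0$.
\end{enumerate}
In particular, if $g_G(1)=1$, then $g_G(2)\le1$ and $g_G(j)=0$ for all $j\ge3$.
\end{theorem}

For part (b) we use edge deletion, as in Meshulam's connectivity bounds \cite{M}.

\begin{lemma}\label{Lem:2d}
If $H$ is non-empty and has no isolated vertices, then $\zeta(H)\le2d(H)-1$.
\end{lemma}
\begin{proof}
We use induction on the number of edges. Put $d=d(H)$. If $d=1$, then $H^c$ is disconnected by (\ref{eq:d}). So $H$ has a spanning complete bipartite subgraph, and $\zeta(H)=1$ by Lemma \ref{Lem:matrix}. If $H$ is a disjoint union of stars, then $\zeta(H)\le\nu(H)=d$.

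Otherwise $d\ge2$, and some edge $e=\{u,v\}$ has no end of degree one. Let $H'$ be obtained by deleting this edge. The exact sequence
$$
0\to S/(I(H'):x_ux_v)\to S/I(H')\to S/I(H)\to0
$$
gives $d\ge\min\{d(H'),d(R_e)+1\}$. If $d(H')\le d$, we conclude by induction and Lemma \ref{Lem:glue}(a). So assume that $d(R_e^\circ)+a(e)\le d-1$. Lemma \ref{Lem:glue}(b) gives $\zeta(H)\le2+a(e)+\zeta(R_e^\circ)$. If $R_e^\circ$ is non-empty, this is at most $2d-1$ by induction. If it is empty, it is at most $d+1\le2d-1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Thm:general}]
(b) Let $U$ attain $\rho=\rho_k(G)$. If $U=\emptyset$, Lemma \ref{Lem:2d} gives $\zeta(G)\le2\rho-1$. Otherwise, Lemmata \ref{Lem:glue}(b) and \ref{Lem:2d} give $\zeta(G)\le\lambda(U)+2d(R_U)\le2\rho-1$. By Theorem \ref{Thm:lower}, $\rho\le g_G(k)+k$.\smallskip

(a) Put $d=d(G)$ and $\Gamma=\Gamma_2(G)$. By the depth of a simplicial complex we mean that of its Stanley--Reisner ring. Suppose that $g_G(2)\ge d$, that is, $\depth\Gamma\ge d+3$. Then the link of every face $F$ has depth at least $d+3-|F|$.

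For a vertex $u$ we have $g_G(2)\le\max\{0,d(R_u)-1\}$. This follows from Lemma \ref{Lem:vertex} if $R_u$ has an edge, and from Lemma \ref{Lem:glue}(b) if it has none. Hence $d(R_u)\ge d+1$.

The link of a triangle $B$ of $G$ in $\Gamma$ is $\Ind R_B$. Hence $d(R_B)\ge d$.

The link of an edge $e=\{u,v\}$ in $\Gamma$ is $\Delta_1\cup\Delta_2$, where
$$
\Delta_1=\Ind R_u\ \cup\bigcup_{w\in N(u)\cap N(v)}w*\Ind R_{\{u,v,w\}},\qquad\Delta_2=\Ind R_v.
$$
Each cone has depth at least $d+1$. It meets the rest of $\Delta_1$ in its base, which has depth at least $d$. The Mayer--Vietoris sequence of Stanley--Reisner rings gives $\depth\Delta_1\ge d+1$. Also $\Delta_2$ and $\Delta_1\cup\Delta_2$ have depth at least $d+1$, and $\Delta_1\cap\Delta_2=\Ind R_e$. The same sequence now gives $d(R_e)\ge d$.

A non-empty set $U$ with $\mu(U)\le1$ and no isolated vertices is an edge or a triangle. So all pieces $X^2_U(G)$ with $U\ne\emptyset$ have cohomology only in weights at least $d+2$. By (\ref{eq:full}), $X^2_\emptyset(G)$ has a class of weight $d$. The sequence (\ref{eq:top}), for $G$ and $k=2$, shows that $H^{2,d}(G)\ne0$. Thus $g_G(2)\le d-2$, a contradiction.
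\end{proof}

The last value of $g_G$ is always $0$ \cite{EHHM}. Theorem \ref{Thm:general} shows that this is not the only obstruction in the realization question of \cite{FHH}. For instance, $(1,1,1,0)$ is not the normalized depth function of any edge ideal. Both possibilities left by the theorem for $g_G(1)=1$ do occur. The first is realized by the cochordal graphs of \cite{FHH}, and the second by the following graph.

\begin{example}\label{Ex:C7}
Let $G$ be the cycle on $1,\dots,7$. Then $d(G)=2$, so $g_G(1)=1$. We claim that $Z_2(G)=0$. Suppose that $z\in Z_2(G)$, that a set $Y$ occurs in $z$, and that $v\notin Y$. Since $\ell_Vz=0$, another $4$-subset of $Y\cup\{v\}$ occurs in $z$. Up to rotation, $Y$ is $\{1,2,3,4\}$ or $\{1,2,4,5\}$. The choice $v=6$ excludes the first set and its rotations, and then $v=3$ excludes the second. Hence $g_G=(1,1,0)$. On the other hand $\rho_2(G)\le d(G)=2$. So $G$ is not steep, and the formula of Theorem \ref{Thm:main} does not extend to all graphs.
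\end{example}

{\small
\begin{thebibliography}{99}

\bibitem{B} M. Brodmann, \textit{The asymptotic nature of the analytic spread}, Math. Proc. Cambridge Philos. Soc. {\bf 86} (1979), 35--39.

\bibitem{CFL} M. Crupi, A. Ficarra, E. Lax, \textit{Matchings, squarefree powers and Betti splittings}, arXiv:2304.00255.

\bibitem{DRS} K. K. Das, A. Roy, K. Saha, \textit{Square-free powers of Cohen--Macaulay forests, cycles, and whiskered cycles}, arXiv:2409.06021.

\bibitem{EHHM} N. Erey, J. Herzog, T. Hibi, S. Saeedi Madani, \textit{The normalized depth function of squarefree powers}, Collect. Math. (2023), arXiv:2209.07847.

\bibitem{FHH} A. Ficarra, J. Herzog, T. Hibi, \textit{Behaviour of the normalized depth function}, arXiv:2210.00210.

\bibitem{FVT} C. A. Francisco, A. Van Tuyl, \textit{Sequentially Cohen--Macaulay edge ideals}, Proc. Amer. Math. Soc. {\bf 135} (2007), 2327--2337.

\bibitem{Fr} A. Frank, \textit{Conservative weightings and ear-decompositions of graphs}, Combinatorica {\bf 13} (1993), 65--81.

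\bibitem{F90} R. Fr\"oberg, \textit{On Stanley--Reisner rings}, Topics in algebra, Banach Center Publ. {\bf 26} (2) (1990), 57--70.

\bibitem{GS} R. Ghosh, S. Selvaraja, \textit{Cohen--Macaulay squarefree powers of edge ideals of very well-covered graphs}, arXiv:2603.02824.

\bibitem{HNTT} H. T. H\`a, H. D. Nguyen, N. V. Trung, T. N. Trung, \textit{Depth functions of powers of homogeneous ideals}, Proc. Amer. Math. Soc. {\bf 149} (2021), 1837--1844.

\bibitem{HH} J. Herzog, T. Hibi, \textit{Monomial ideals}, Graduate Texts in Mathematics {\bf 260}, Springer, 2011.

\bibitem{Ki} K. Kimura, \textit{Non-vanishing of Betti numbers of edge ideals and complete bipartite subgraphs}, Comm. Algebra {\bf 44} (2016), 710--730.

\bibitem{LP} L. Lov\'asz, M. D. Plummer, \textit{Matching theory}, North-Holland, 1986.

\bibitem{M} R. Meshulam, \textit{Domination numbers and homology}, J. Combin. Theory Ser. A {\bf 102} (2003), 321--330.

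\bibitem{NV} H. D. Nguyen, T. Vu, \textit{Linearity defect of edge ideals and Fr\"oberg's theorem}, J. Algebraic Combin. {\bf 44} (2016), 165--199.

\bibitem{SF} S. A. Seyed Fakhari, \textit{An increasing normalized depth function}, arXiv:2309.13892.

\bibitem{SS} B. Szegedy, C. Szegedy, \textit{Symplectic spaces and ear-decomposition of matroids}, Combinatorica {\bf 26} (2006), 353--377.

\bibitem{V} R. H. Villarreal, \textit{Cohen--Macaulay graphs}, Manuscripta Math. {\bf 66} (1990), 277--293.

\bibitem{WL} Z. Wang, D. Lu, \textit{Depth formulas and monotonicity for powers of edge and complementary edge ideals}, arXiv:2612.10682.

\end{thebibliography}
}

\end{document}
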